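\documentclass[leqno,a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A short proof of Tchoudjem's formula for the cohomology of line bundles on group compactifications}
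\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

The Borel--Weil--Bott theorem computes the cohomology of every line bundle on a flag variety of a connected complex reductive group $G$. Tchoudjem \cite{T04} found its counterpart for the $G\times G$-equivariant compactifications of $G$. There the cohomology groups are sums of modules $\End(L(\mu))$, with $L(\mu)$ simple. Each multiplicity is a sum, over the Weyl group, of relative Betti numbers of subsets of the positive chamber. We give a short proof of this formula (Theorem \ref{main}) in its full generality.

We resolve the line bundle by its polar parts along the $G\times G$-orbits. Each orbit is affine over a product of two flag varieties, and the homogeneous bundles that arise there have the same Bott degree on both factors. The terms of the resolution therefore have cohomology in even degrees only. The same parity allows us to lift each class given by Bott's theorem, simultaneously for all the orbits where it occurs (Proposition \ref{lift}). These lifts split the computation into simplicial cochain complexes, one for each weight, and the formula follows. Apart from the standard description of the $G\times G$-orbits and of the line bundles, the only substantial theorem we use is Bott's.

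For a torus the formula is due to Demazure \cite{De}. For the wonderful compactification of an adjoint group it was obtained independently by Kato \cite{Ka} and Tchoudjem \cite{T02}. The proofs in \cite{Ka,T04} use Kempf's Grothendieck--Cousin complex \cite{Ke} for the orbits of a Borel subgroup of $G\times G$, as does the extension to wonderful varieties of minimal rank \cite{T07}; see also \cite{BD} for horospherical varieties. In \cite{T04} this requires Bia\l ynicki-Birula cells, filtrations of local cohomology by twisted Verma modules, central characters, the closure relations between Borel orbits, and finally Demazure's theorem. None of these is needed here.

Several of our tools are borrowed. The resolution is again a Cousin complex, for a coarser stratification; its use for toric varieties is pointed out at the end of \cite{T04}. Filtering by the order along the boundary goes back to the computation of global sections by De Concini and Procesi \cite{DP}, and it is also central in \cite{T04}. Brion's bound for the multiplicities on spherical varieties \cite{B94} is a related earlier result. The retraction in \S\ref{sec:top} is the usual one of toric geometry (cf.\ \cite[\S9.1]{CLS}). What is new, to my knowledge, is the lifting by parity and the splitting that it produces.

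\section*{Notation}

Let $G$ be a connected reductive group over $\C$. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, $\Delta$ the set of simple roots, and $W$ the Weyl group, with length function $l$. Write $\cX$ and $\cY$ for the lattices of characters and cocharacters of $T$, and $\cC^+\subset\cY\otimes\R$ for the closed positive chamber. For $\alpha\in\Delta$ and $t\in W$, put
\[
\alpha^\perp=\{x\in\cC^+:\langle\alpha,x\rangle=0\},\qquad
J_t=\{\alpha\in\Delta:t^{-1}\alpha<0\}.
\]
We write $t*\mu=t(\mu+\rho)-\rho$, where $\rho$ is half the sum of the positive roots.

Fix an isogeny $\ti G\to G$ with $\mathrm{Pic}(\ti G)=0$, and put $\Gamma=\ti G\times\ti G$. A tilde denotes the inverse image of a subgroup, and a \emph{weight} is a character of $\ti T$. For a dominant weight $\mu$, let $L(\mu)$ be the simple $\ti G$-module of highest weight $\mu$, and let $E(\mu)$ be the simple $\Gamma$-module $\End(L(\mu))=L(\mu)\boxtimes L(\mu)^*$.

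For $I\subset\Delta$, let $P_I=M_IU_I\supset B$ and $P_I^-=M_IU_I^-\supset B^-$ be the opposite parabolic subgroups whose common Levi subgroup $M_I$ has simple roots $I$. A weight $\nu$ is \emph{$I$-dominant} if $\langle\nu,\alpha^\vee\rangle\ge0$ for all $\alpha\in I$. It is then the highest weight of a simple $\ti M_I$-module $L_I(\nu)$. If $\mu$ is dominant, then $t*\mu$ is $I$-dominant exactly when $I\cap J_t=\emptyset$.

\section{Background on group compactifications}

\subsection{Regular compactifications}

Throughout, $X$ is a \emph{regular compactification} of $G$: a smooth complete $G\times G$-variety which contains $G$ as its open orbit and is regular in the sense of \cite{BDP}. It is described by a smooth fan $\Sigma$ with support $\cC^+$.

Let $R\subset\cY$ be the set of primitive generators of the rays of $\Sigma$. For $\sigma\in\Sigma$, put
\[
R_\sigma=R\cap\sigma,\qquad I_\sigma=\{\alpha\in\Delta:\sigma\subset\alpha^\perp\},
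\]
and let $T_\sigma\subset T$ be the subtorus generated by the images of the cocharacters in $R_\sigma$. It is central in $M_{I_\sigma}$. Let $Z\supset T$ be the toric variety of $\Sigma$, with base points $z_\sigma$. We use the following standard facts (\cite[Propositions A1 and A2]{B98}; see also \cite[\S6.2]{BK}).

\begin{itemize}
\item[(X1)] The inclusion of $T$ in $X$ extends to $Z$, and the action map $U\times U^-\times Z\to X$ is an open immersion. The orbits of $G\times G$ in $X$ are the $O_\sigma=(G\times G)z_\sigma$, for $\sigma\in\Sigma$.
\item[(X2)] The boundary $X\setminus G$ is a union of smooth prime divisors $D_n$, $n\in R$, with normal crossings. The orbit $O_\sigma$ consists of the points which lie on $D_n$ exactly when $n\in R_\sigma$.
\item[(X3)] With $I=I_\sigma$, the stabilizer of $z_\sigma$ is $(U_I^-\times U_I)\,\diag(M_I)\,(T_\sigma\times1)$.
\end{itemize}

Put $F_I=G/P_I^-\times G/P_I$. Each orbit comes with two equivariant maps
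\[
j_\sigma:O_\sigma\hookrightarrow X,\qquad \pi_\sigma:O_\sigma\to F_{I_\sigma}.
\]
Both are affine. Indeed, $O_\sigma$ is the complement of a Cartier divisor in its closure, and $\pi_\sigma$ is a homogeneous fibration with fibre $M_{I_\sigma}/T_\sigma$.

\subsection{Invertible sheaves}

By \cite[\S2.2]{B89}, every invertible sheaf on $X$ has a $\Gamma$-linearization of the following kind. There is a function $h:\cC^+\to\R$, given on each maximal cone $\tau$ by a weight $h_\tau$, such that $\ti T\times\ti T$ acts on the fibre at $z_\tau$ by $(h_\tau,-h_\tau)$. The function $h$ determines the linearized sheaf, which is denoted by $\cL_h$. In particular $\cL_h\otimes\cL_{h'}\simeq\cL_{h+h'}$.

\emph{We fix such a sheaf $\cL_h$ from now on.} The kernel of $\ti G\times1\to G\times1$ acts on it by a single character, since $X$ is connected. So the $h_\tau$ lie in a single class modulo $\cX$, written $h+\cX$. For $\nu\in h+\cX$ and $n\in R$, define the integer
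\[
a_n(\nu)=\langle\nu,n\rangle-h(n).
\]
By (X1), the divisors $D_n$ through $z_\tau$ have as local equations the characters of the basis dual to $R_\tau$. Comparing the fibres at the points $z_\tau$ therefore gives
\begin{equation}\label{twist}
\cL_\nu\simeq\cL_h\Big(\sum_{n\in R}a_n(\nu)D_n\Big).
\end{equation}

The next lemma is classical (cf.\ \cite{DP}); we recall its proof.

\begin{lem}\label{proj}
Let $\lambda$ be a dominant weight and let $I=\{\alpha\in\Delta:\langle\lambda,\alpha^\vee\rangle=0\}$, so that $F_I$ is the closed orbit in the space of lines $\PP(E(\lambda)^*)$. There is an equivariant morphism $f_\lambda:X\to\PP(E(\lambda)^*)$ with $f_\lambda^*\cO(1)\simeq\cL_\lambda$, and hence an equivariant surjection $E(\lambda)\otimes\cO_X\to\cL_\lambda$. If $I_\sigma\subset I$, the restriction of $f_\lambda$ to $O_\sigma$ is $\pi_\sigma$ followed by the projection $F_{I_\sigma}\to F_I$.
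\end{lem}

\begin{proof}
Map $G$ to $\PP(E(\lambda)^*)=\PP(\End(L(\lambda)^*))$ by the representation. The image of $s\in T$ is the class of the diagonal matrix with entries $(\lambda-\chi)(s)$, where $\chi$ runs through the weights of $L(\lambda)$. These entries are monomials in the simple roots, so they are regular on $Z$, and one of them is $1$. By (X1) the map is regular on an open set which meets every orbit. By equivariance it is regular on $X$.

Suppose that $I_\sigma\subset I$. For $\chi\ne\lambda$, the monomial $\lambda-\chi$ involves a simple root outside $I$, so it vanishes at $z_\sigma$. Thus $f_\lambda(z_\sigma)$ is the line of weight $(-\lambda,\lambda)$, which is the base point of $F_I$. This proves the last assertion. Applied to the maximal cones, it also identifies $f_\lambda^*\cO(1)$.
\end{proof}

\subsection{Bott's theorem}

For an $I$-dominant weight $\nu$, let $\cV_I(\nu)$ be the irreducible homogeneous bundle on $F_I$ with fibre $L_I(\nu)\boxtimes L_I(\nu)^*$ at the base point. Bott's theorem \cite{Bo}, applied to both factors of $F_I$, gives the following.

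\begin{itemize}
\item[(B1)] If $\nu=t*\mu$ with $\mu$ dominant, the cohomology of $\cV_I(\nu)$ is $E(\mu)$, placed in degree $2l(t)$. The pair $(t,\mu)$ is then unique. If there is no such pair, the cohomology is zero.
\item[(B2)] Let $I'\subset I$, let $q:F_{I'}\to F_I$ be the projection, and let $\nu$ be $I'$-dominant. If $\nu$ is $I$-dominant, then $q_*\cV_{I'}(\nu)=\cV_I(\nu)$ and the higher direct images vanish. Otherwise $q_*\cV_{I'}(\nu)=0$.
\end{itemize}

Call a quasi-coherent sheaf on a variety \emph{even} if its cohomology vanishes in odd degrees. By (B1), every $\cV_I(\nu)$ is even. The long exact sequences, and the fact that cohomology commutes with increasing unions, give the following parity principle.

\begin{itemize}
\item[(P)] Let $\cF$ be the union of quasi-coherent subsheaves $0=\cF_{-1}\subset\cF_0\subset\cF_1\subset\cdots$ with even successive quotients. Then $\cF$ is even, and the $H^j(\cF_k)$ form an exhaustive filtration of $H^j(\cF)$ with quotients $H^j(\cF_k/\cF_{k-1})$.
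\end{itemize}

\section{The cohomology of invertible sheaves on a compactification}

\subsection{The regular case}

For a weight $\nu$, put $V(h,\nu)=\{x\in\cC^+:\langle\nu,x\rangle>h(x)\}$. We take singular cohomology with complex coefficients; real coefficients give the same dimensions.

\begin{thm}[Tchoudjem]\label{main}
For every $i$ there is an isomorphism of $\Gamma$-modules
\[
H^i(X,\cL_h)\simeq\bigoplus_{\mu\ \mathrm{dominant}}m_h^i(\mu)\,\End(L(\mu)).
\]
Here $m_h^i(\mu)=0$ if $\mu\notin h+\cX$, and otherwise
\begin{align*}
m_h^i(\mu)={}&\dim H^i\big(\cC^+,V(h,\mu)\big)\\
&+\sum_{t\in W\setminus\{1\}}\dim H^{i-2l(t)-1}\Big(V(h,t*\mu),\,V(h,t*\mu)\cap\bigcup_{\alpha\in J_t}\alpha^\perp\Big).
\end{align*}
\end{thm}

We shall first obtain the theorem in a combinatorial form. For $\nu\in h+\cX$, put
\[
\Sigma_\nu=\{\sigma\in\Sigma:\ \nu\text{ is $I_\sigma$-dominant, and }a_n(\nu)>0\text{ for all }n\in R_\sigma\}.
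\]
The first condition passes from a cone to the cones containing it, and the second passes to its faces.

Order the set $R$. When $\sigma$ is a facet of $\tau$, let $[\tau:\sigma]=\pm1$ be the usual simplicial incidence sign of $R_\sigma\subset R_\tau$. Let $A_\nu$ be the complex of vector spaces with one basis vector $e_\sigma$ of degree $\dim\sigma$ for each $\sigma\in\Sigma_\nu$, and with differential
\[
e_\sigma\longmapsto\sum_\tau[\tau:\sigma]\,e_\tau ,
\]
the sum being over the $\tau\in\Sigma_\nu$ of which $\sigma$ is a facet.

\begin{thm}\label{comb}
For every $i$ there is an isomorphism of $\Gamma$-modules
\[
H^i(X,\cL_h)\simeq\bigoplus_{\substack{\mu\in h+\cX\\ \mu\ \mathrm{dominant}}}\ \bigoplus_{t\in W}H^{i-2l(t)}(A_{t*\mu})\otimes E(\mu).
\]
\end{thm}

\noindent\textbf{Remark.} As observed in \cite{T04}, the regular case settles that of an arbitrary normal equivariant compactification $X'$. Indeed, there is a proper birational equivariant map $\varphi:X\to X'$ with $X$ regular and $R\varphi_*\cO_X=\cO_{X'}$ \cite{B90}, and pulling back by $\varphi$ preserves the cohomology of line bundles.

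\subsection{The wonderful compactification}

Suppose that $G$ is adjoint and that $\Sigma$ consists of the faces of $\cC^+$. Then $R$ is the basis dual to $\Delta$, the cones correspond to the subsets $S\subset\Delta$, and $h$ is a weight $\lambda$. If $t*\mu=\lambda+\sum\gamma_\alpha\alpha$ with $\gamma_\alpha\in\Z$, then
\[
\Sigma_{t*\mu}=\big\{S:\ J_t\subset S\subset\{\alpha:\gamma_\alpha>0\}\big\}.
\]
The complex of such an interval is exact unless the interval has exactly one element. We recover the formula of \cite{Ka,T02}: the multiplicity of $E(\mu)$ in $H^i(X,\cL_\lambda)$, for $\mu\in\lambda+\cX$, is the number of $t\in W$ with $\{\alpha:\gamma_\alpha>0\}=J_t$ and $2l(t)+|J_t|=i$.

\medskip

We return to the general case. The proof has three steps. In \S\ref{sec:support} we resolve $\cL_h$ and compute the cohomology of each term, up to a filtration. In \S\ref{sec:lift} we lift the resulting classes. In \S\ref{sec:end} we assemble the lifts into the isomorphism of Theorem \ref{comb} and deduce Theorem \ref{main}.

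\section{Cohomology with support in the orbits}\label{sec:support}

\subsection{The resolution by polar parts}

For $\sigma\in\Sigma$, put
\[
\cK_\sigma=\cL_h\otimes\bigotimes_{n\in R_\sigma}\big(\cO_X(\infty D_n)/\cO_X\big)\otimes\bigotimes_{n\in R\setminus R_\sigma}\cO_X(\infty D_n).
\]
This $\Gamma$-linearized sheaf is a quotient of $\cK_0$, the sheaf of sections of $\cL_h$ with arbitrary poles on the boundary. We filter $\cK_\sigma$ by the sum $k\ge0$ of the orders of the poles along the $D_n$ with $n\in R_\sigma$.

Let $\cK^\bullet$ be the complex with $\cK^p=\bigoplus_{\dim\sigma=p}\cK_\sigma$, whose differential is made of the projections $\cK_\sigma\to\cK_\tau$ with the signs $[\tau:\sigma]$. It is the Cousin complex of the stratification by $G\times G$-orbits, but we only need its explicit definition.

\begin{lem}\label{res}
The complex $\cK^\bullet$ is a resolution of $\cL_h$. Moreover $\gr\cK_\sigma=j_{\sigma*}\cG_\sigma$, where
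\[
\cG_\sigma=\bigoplus_{a\in\Z_{>0}^{R_\sigma}}\cL_h\Big(\sum_{n\in R_\sigma}a_nD_n\Big)\Big|_{O_\sigma}
\]
and the summand indexed by $a$ has filtration degree $\sum a_n$.
\end{lem}

\begin{proof}
By (X2), $\cK^\bullet$ is the tensor product of $\cL_h$ and of the two-term complexes $\cO_X(\infty D_n)\to\cO_X(\infty D_n)/\cO_X$, for $n\in R$. Near a point of $X$, equations of the $D_n$ through that point define a smooth, hence flat, map to an affine space. After trivializing $\cL_h$, the complex and the filtrations are pulled back from a tensor product over $\C$ of copies of
\[
\C[x,x^{-1}]\longrightarrow\C[x,x^{-1}]/\C[x].
\]
This map is onto with kernel $\C[x]$, and the graded pieces of its target are the $x^{-a}\C[x]/x^{1-a}\C[x]$ with $a>0$. Both assertions follow.
\end{proof}

Let $\nu\in h+\cX$. By \eqref{twist}, $\cL_\nu$ is a subsheaf of $\cK_0$, so it maps to every $\cK_\sigma$. There are two cases.

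\begin{itemize}
\item[(K1)] If $a_n(\nu)\le0$ for some $n\in R_\sigma$, the map $\cL_\nu\to\cK_\sigma$ is zero.
\item[(K2)] Otherwise it lands in the step $k_\sigma(\nu)=\sum_{n\in R_\sigma}a_n(\nu)$ of the filtration. Its \emph{leading term} $\cL_\nu\to\gr_{k_\sigma(\nu)}\cK_\sigma$ is the restriction map $\cL_\nu\to j_{\sigma*}(\cL_\nu|_{O_\sigma})$, with values in the summand $a=(a_n(\nu))$. In particular, the leading term is not zero.
\end{itemize}

\subsection{Filtration of the cohomology groups}

\begin{pro}\label{orbit}
For every $\sigma\in\Sigma$ and every $j$,
\begin{align}
\pi_{\sigma*}\cG_\sigma&\simeq\bigoplus_{\nu\,:\,\sigma\in\Sigma_\nu}\cV_{I_\sigma}(\nu),\label{PW}\\
\gr H^j(X,\cK_\sigma)=H^j(X,\gr\cK_\sigma)&\simeq\bigoplus_{\nu\,:\,\sigma\in\Sigma_\nu}H^j\big(F_{I_\sigma},\cV_{I_\sigma}(\nu)\big).\label{grH}
\end{align}
The summand indexed by $\nu\in h+\cX$ has filtration degree $k_\sigma(\nu)$.
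\end{pro}

\begin{proof}
Put $I=I_\sigma$ and consider the summand of $\cG_\sigma$ indexed by $a$. Since $R_\sigma$ is part of a basis of $\cY$, there is a $\lambda\in h+\cX$ with $a_n(\lambda)=a_n$ for all $n\in R_\sigma$. By \eqref{twist}, the summand is $\cL_\lambda|_{O_\sigma}$.

The stabilizer of $z_\sigma$ in $\Gamma$ is
\[
H=(U_I^-\times U_I)\,\diag(\ti M_I)\,(\ti T_\sigma\times1).
\]
Let $\chi$ be its character on the fibre of $\cL_\lambda$. The diagonalizable group $\diag(\ti T)(\ti T_\sigma\times1)$ fixes every point of the connected variety $\overline{Tz_\sigma}$, so it acts by the same character on all the fibres over it. This variety contains a point $z_\tau$ with $\tau$ maximal, so that character is the restriction of $(\lambda,-\lambda)$. Hence $\chi$ is trivial on the first two factors of $H$ and equals $\lambda$ on the third.

The sheaf $\pi_{\sigma*}(\cL_\lambda|_{O_\sigma})$ is associated with the $\ti P_I^-\times\ti P_I$-module induced from $\chi$. The normal subgroup $U_I^-\times U_I$ acts trivially on this module. By Frobenius reciprocity and Schur's lemma, $L_I(\nu)\boxtimes L_I(\nu')^*$ occurs in it once if $\nu'=\nu$ and $\nu-\lambda$ is trivial on $\ti T_\sigma$, and does not occur otherwise. The condition on $\nu-\lambda$ says that $\nu\in h+\cX$ and that $a_n(\nu)=a_n$ for all $n\in R_\sigma$. Summing over $a$ gives \eqref{PW}.

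Since $j_\sigma$ and $\pi_\sigma$ are affine, \eqref{PW} gives the isomorphism in \eqref{grH}. So $\gr\cK_\sigma$ is even, and (P) gives the equality in \eqref{grH}.
\end{proof}

\section{Lifting of Bott's classes}\label{sec:lift}

Fix $\nu=t*\mu\in h+\cX$ with $\mu$ dominant. For each $\sigma\in\Sigma_\nu$, this weight contributes one copy of $E(\mu)$ to \eqref{grH}, in degree $2l(t)$. We show that all these copies have a common source. Let
\[
\cQ_\nu=\text{image of }\ \cL_\nu\longrightarrow\bigoplus_{\sigma\in\Sigma_\nu}\cK_\sigma .
\]
For $\sigma\in\Sigma_\nu$, the leading term of (K2) factors through a map $\ell_\sigma:\cQ_\nu\to\gr\cK_\sigma$.

\begin{pro}\label{lift}
There is a $\Gamma$-linear map $c_\nu:E(\mu)\to H^{2l(t)}(X,\cQ_\nu)$ such that, for every $\sigma\in\Sigma_\nu$, the composite $H^{2l(t)}(\ell_\sigma)\circ c_\nu$ is an isomorphism onto the summand of \eqref{grH} indexed by $\nu$.
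\end{pro}

\begin{proof}
We may assume that $\Sigma_\nu\neq\emptyset$. Put $I=\Delta\setminus J_t$. Then $\nu$ is $I$-dominant, and $I_\sigma\subset I$ for every $\sigma\in\Sigma_\nu$. Choose a dominant weight $\omega$ which is orthogonal to exactly the simple coroots of $I$, and so large that $\nu+\omega$ is dominant. Let
\[
f=f_\omega:X\to\PP=\PP(E(\omega)^*),\qquad \cP=E(\nu+\omega)\otimes\cO_\PP(-1).
\]
Lemma \ref{proj}, applied to $\nu+\omega$ and to $\omega$, gives a surjection $f^*\cP\to\cL_\nu$. By adjunction we get a map $\cP\to f_*\cQ_\nu$. Its image $\cM$ is a $\Gamma$-linearized coherent sheaf on $\PP$.

Let $\sigma\in\Sigma_\nu$ and let $q:F_{I_\sigma}\to F_I\subset\PP$ be the projection. By Lemma \ref{proj}, $f\circ j_\sigma=q\circ\pi_\sigma$. So \eqref{PW} and (B2) give
\begin{equation}\label{push}
f_*\gr\cK_\sigma=q_*\pi_{\sigma*}\cG_\sigma\simeq\bigoplus_{\nu'}\cV_I(\nu'),
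\end{equation}
where $\nu'$ runs through the $I$-dominant weights with $\sigma\in\Sigma_{\nu'}$. We draw two consequences.

\smallskip
\emph{(a) Every $\Gamma$-stable coherent subsheaf of $\cM$ is even.} Such a sheaf is contained in $\bigoplus_{\sigma\in\Sigma_\nu}f_*\cK_\sigma$ and inherits a finite filtration by the order of the poles. Since $f_*$ is left exact, its graded pieces embed in the sum of the sheaves \eqref{push}. That is a direct sum of irreducible homogeneous bundles $\cV_I(\nu')$ on $F_I$. The graded pieces are therefore themselves sums of such bundles, and (P) applies.

\smallskip
\emph{(b) For $\sigma\in\Sigma_\nu$, the map $s_\sigma:\cM\to f_*\gr\cK_\sigma$ induced by $\ell_\sigma$ has image $\cV_I(\nu)$. As maps onto $\cV_I(\nu)$, the $s_\sigma$ are proportional.} The map $s_\sigma$ is nonzero, because $f^*\cP\to\cL_\nu$ is onto and the leading term is nonzero. On the other hand, $\cO_\PP(1)$ restricts to $\cV_I(\omega)$ on $F_I$, so
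\[
\Hom_\Gamma\big(\cP,\cV_I(\nu')\big)=\Hom_\Gamma\big(E(\nu+\omega),\,H^0(F_I,\cV_I(\nu'+\omega))\big).
\]
By (B1), this space is a line if $\nu'=\nu$ and is zero otherwise. Since $\cM$ is a quotient of $\cP$ and $\cV_I(\nu)$ is irreducible, (b) follows.

\smallskip
Let $s:\cM\to\cV_I(\nu)$ be one of the surjections in (b). Its kernel is even by (a), so
\[
H^{2l(t)}(\PP,\cM)\longrightarrow H^{2l(t)}(F_I,\cV_I(\nu))=E(\mu)
\]
is onto. As $\Gamma$ is reductive, it has a $\Gamma$-linear section. Define $c_\nu$ as this section followed by the natural maps
\[
H^{2l(t)}(\PP,\cM)\to H^{2l(t)}(\PP,f_*\cQ_\nu)\to H^{2l(t)}(X,\cQ_\nu).
\]
By (b) and the naturality of $H^*(\PP,f_*\,\cdot\,)\to H^*(X,\,\cdot\,)$, the composite $H^{2l(t)}(\ell_\sigma)\circ c_\nu$ is a nonzero multiple of the canonical map
\[
H^{2l(t)}\big(F_I,q_*\cV_{I_\sigma}(\nu)\big)\longrightarrow H^{2l(t)}\big(F_{I_\sigma},\cV_{I_\sigma}(\nu)\big).
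\]
This map is an isomorphism by (B2).
\end{proof}

\section{Completion of the proof of the main theorem}\label{sec:end}

\subsection{Splitting of the complex}

\begin{proof}[Proof of Theorem \ref{comb}]
Let $\nu=t*\mu\in h+\cX$ with $\mu$ dominant. For a local section $x=(x_\sigma)$ of $\cQ_\nu$, send $e_\sigma\otimes x$ to $x_\sigma\in\cK_\sigma$. This defines an equivariant morphism of complexes
\[
A_\nu\otimes\cQ_\nu\longrightarrow\cK^\bullet .
\]
Indeed, let $\sigma\in\Sigma_\nu$ be a facet of $\tau\in\Sigma$. If $\tau\in\Sigma_\nu$, then $x_\sigma$ projects to $x_\tau$. If $\tau\notin\Sigma_\nu$, then $a_n(\nu)\le0$ for some $n\in R_\tau$, because $\nu$ is still $I_\tau$-dominant. In that case $x_\sigma$ projects to zero by (K1).

Take hypercohomology, use Lemma \ref{res}, and compose with the maps $c_\nu$. We obtain a $\Gamma$-linear map
\[
\Theta:\bigoplus_{\nu=t*\mu}H^{i-2l(t)}(A_\nu)\otimes E(\mu)\longrightarrow\mathbb H^i(X,\cK^\bullet)=H^i(X,\cL_h).
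\]
Since $t*\mu-\mu$ lies in the root lattice, the sum runs over the same pairs $(t,\mu)$ as in the theorem. It remains to see that $\Theta$ is bijective.

Choose a finite affine open cover of $X$, and lift each $c_\nu$ to a linear map with values in \v Cech cocycles. Then $\Theta$ is induced by a morphism of bounded double complexes, given in bidegree $(p,j)$ by
\[
\bigoplus_{\nu=t*\mu,\ 2l(t)=j}A_\nu^p\otimes E(\mu)\longrightarrow\check C^j(\cK^p),
\]
where the source has zero differential in the direction of $j$. It suffices to show that this morphism is an isomorphism on the cohomology in that direction. In other words, we must show that for each $\sigma$ and each $j$ the map
\[
\bigoplus_{\substack{\nu=t*\mu,\ 2l(t)=j\\ \sigma\in\Sigma_\nu}}E(\mu)\longrightarrow H^j(X,\cK_\sigma)
\]
is bijective. Give the summand indexed by $\nu$ the filtration degree $k_\sigma(\nu)$. By (K2) the map respects the filtrations. The associated graded map is bijective by \eqref{grH}, (B1) and Proposition \ref{lift}. Both filtrations are exhaustive and bounded below, so the map itself is bijective.
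\end{proof}

\subsection{From the fan to the chamber}\label{sec:top}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu=t*\mu\in h+\cX$ with $\mu$ dominant, and put $V=V(h,\nu)$ and $Y=\bigcup_{\alpha\in J_t}\alpha^\perp$. By Theorem \ref{comb}, it suffices to prove that
\[
H^p(A_\nu)\simeq
\begin{cases}
H^p(\cC^+,V)&\text{if }t=1,\\
H^{p-1}(V,V\cap Y)&\text{if }t\ne1.
\end{cases}
\]

Let $R^+=\{n\in R:a_n(\nu)>0\}$. Let $\Pi\subset V$ be the simplicial complex formed by the convex hulls of those $R_\sigma$ which are contained in $R^+$. Every $x\in\cC^+$ is uniquely a sum $\sum_n x_n\,n$ with nonnegative coefficients supported in some $R_\sigma$, and the $x_n$ depend continuously on $x$. The point $x$ lies in $V$ exactly when $\sum_n x_na_n(\nu)>0$. Hence
\[
r(x)=\Big(\sum_{n\in R^+}x_n\Big)^{-1}\sum_{n\in R^+}x_n\,n
\]
defines a retraction of $V$ onto $\Pi$. It maps each convex set $V\cap\sigma$ into itself, and $Y$ is a union of cones of $\Sigma$. The straight-line homotopy therefore deforms the pair $(V,V\cap Y)$ onto $(\Pi,\Pi\cap Y)$.

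The simplex of $\Pi$ attached to $\sigma$ has dimension $\dim\sigma-1$. It lies in the subcomplex $\Pi\cap Y$ exactly when $I_\sigma\cap J_t\ne\emptyset$, that is, when $\nu$ is not $I_\sigma$-dominant. So the nonzero cones of $\Sigma_\nu$ correspond to the simplices of $\Pi$ not contained in $Y$. The zero cone has $I_\sigma=\Delta$, and belongs to $\Sigma_\nu$ exactly when $t=1$.

For $t\neq1$, it follows that $A_\nu$ is the cochain complex of the pair $(\Pi,\Pi\cap Y)$, shifted by one. Thus $H^p(A_\nu)\simeq H^{p-1}(V,V\cap Y)$.

For $t=1$, it is the augmented cochain complex of $\Pi$, shifted by one. Since $\cC^+$ is convex, $H^p(A_\nu)\simeq\ti H^{p-1}(V)\simeq H^p(\cC^+,V)$, with the usual convention $\ti H^{-1}(\emptyset)=\C$.
\end{proof}

\end{document}
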